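\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Small ball probabilities and boundary atoms for rough Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of $\log\Prob(X_T\le\eps)$, $\eps\to0$, for nonnegative solutions of stochastic Volterra equations with a fractional kernel and a degenerate, not necessarily affine, diffusion coefficient. It is a power of an explicit integral of this coefficient. As a consequence, we obtain necessary and sufficient conditions for an atom at zero and for the existence of negative moments. The results cover the rough constant elasticity of variance model, including its critical case, and the log-normal Volterra model.
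\end{abstract}

\begin{keyword}
stochastic Volterra equation\sep small ball estimate\sep boundary behaviour\sep negative moments\sep rough volatility
\MSC[2020] 60H20\sep 60G22\sep 60F10
\end{keyword}
\end{frontmatter}

\section{Introduction}

A basic question about a model of stochastic volatility is how likely the volatility is to be close to zero. In many rough models the volatility, or the variance, is a nonnegative solution of
\begin{equation}\label{sve}
X_t=x_0+\int_0^tK(t-s)b(X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dW_s,
\end{equation}
where $W$ is a Wiener process, $\sigma(0)=0$, and
$$
K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad \alpha=H+\frac12,\qquad 0<H<\frac12 .
$$
The question is then to describe $\Prob(X_T\le\eps)$ for small $\eps$. The answer decides whether the law of $X_T$ has an atom at zero and which of its negative moments are finite. For diffusions, that is, for $H=1/2$, the theory goes back to Feller \cite{feller}. For instance, if $\sigma(x)=\nu\sqrt x$ and the drift is affine with $b(0)>0$, the probability is of order $\eps^{2b(0)/\nu^2}$.

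Much less is known for Volterra equations. Bondi and Pulido \cite{bondi} obtained Feller-type criteria for smooth kernels. For singular kernels, work has centred on the square-root coefficient, which gives the rough Heston model \cite{ajlp,eleuch}. Friesen and Jin \cite{fj} proved that its law is absolutely continuous away from zero, leaving open whether zero carries mass. Friesen, Gerhold and Wiedermann \cite{fgw} and, independently, Bourdon and Jeannin \cite{bj} recently showed that it does, whatever the parameters. At the other end of the scale, for $\sigma(x)=\nu x$, even strict positivity is stated as a conjecture by Sepp and Rakhmonov \cite{sr}.

The difficulty in going beyond the square root is that the proofs in \cite{bj,fgw} rest on the affine formula for the Laplace transform. No such formula is available for other coefficients, and $X$ is neither a Markov process nor a semimartingale. To our knowledge, neither a criterion for the atom nor the order of the small ball probability has been found in the non-affine case.

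We solve both problems for a class of coefficients that includes all $\sigma(x)=\nu x^\gamma$ with $1/2\le\gamma\le1$. For these powers, $X_T$ has an atom at zero if and only if $\gamma<1/(2\alpha)$, and otherwise
$$
-\log\Prob(X_T\le\eps)\asymp
\begin{cases}
(\log(1/\eps))^{1+1/\alpha}, & \gamma=1/(2\alpha),\\
\eps^{-(2\gamma-1/\alpha)}, & \gamma>1/(2\alpha).
\end{cases}
$$
For a general $\sigma$ in the class, the atom is present if and only if
\begin{equation}\label{test}
\int_0^1\bigg(\frac{x^{1/(2\alpha)}}{\sigma(x)}\bigg)^{\frac{\alpha^2}{H(1+\alpha)}}\frac{dx}{x}<\infty .
\end{equation}
The exponent $1/(2\alpha)$ is known as the threshold for pathwise uniqueness, see Mytnik and Salisbury \cite{ms}, Huber \cite{huber}, and Xiong and Zheng \cite{xz}. We do not use uniqueness: the estimates hold for every nonnegative weak solution.

Section~\ref{sec2} contains the upper estimate. It is based on the fact that the past of $X$ acts as a positive drift, which creates new mass and thereby increases itself. In Section~\ref{sec3} we prove the matching lower estimate by a change of measure that suppresses this feedback. Section~\ref{sec4} gives the criteria for atoms and negative moments, followed by examples.

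\section{Upper small ball estimates for rough Volterra equations}\label{sec2}

Fix $T>0$. Let $X$ be a nonnegative continuous adapted solution of \eqref{sve} on $[0,T]$, defined on some stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\Prob)$ satisfying the usual conditions. We impose the following assumptions.
\begin{itemize}
\item[$(A1)$] The drift $b$ is continuous on $[0,\infty)$, and $|b(x)-b_0|\le Bx$, where $b_0=b(0)$. Moreover, $b_0\ge0$, $x_0\ge0$ and $x_0+b_0>0$.
\item[$(A2)$] The coefficient $\sigma$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$. The ratio $\sigma(x)/\sqrt x$ is nondecreasing and the ratio $\sigma(x)/x$ is nonincreasing.
\end{itemize}
We compare $\sigma$ with the critical power by means of
$$
r(x)=\frac{x^{1/(2\alpha)}}{\sigma(x)},
$$
and assume one of the two conditions
\begin{itemize}
\item[$(R^\pm)$] The function $\pm r$ is nondecreasing on $(0,\infty)$.
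\end{itemize}
Thus the noise near zero is at least critical under $(R^+)$ and at most critical under $(R^-)$. Put
\begin{equation}\label{defS}
\psi(z)=\min\{z^{\alpha/H},z^2\},\qquad w(x)=\psi(r(x))^{\frac{\alpha}{1+\alpha}},\qquad S(\eps)=\int_\eps^1w(x)\,\frac{dx}{x}.
\end{equation}
The letters $c,C$ denote positive constants that depend only on $H,T,x_0,b,\sigma$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and set $\kappa=2H/\alpha=2-1/\alpha\in(0,1)$.

\begin{remark}
The coefficients are continuous and of linear growth, $\sigma(0)=0$ and $b(0)\ge0$. Hence a nonnegative continuous weak solution exists \cite[Theorem 3.6]{ajlp}. Every continuous solution satisfies $\E\sup_{t\le T}X_t^p<\infty$ for all $p\ge1$ \cite[Lemmas 2.4 and 3.1]{ajlp}.
\end{remark}

\begin{remark}\label{rem:dyadic}
By $(A2)$, $\sigma(tx)\le\max\{\sqrt t,t\}\,\sigma(x)$ for $t,x>0$. Therefore $w(x)\asymp w(x')$ whenever $x\asymp x'$. With the notation $z_i=2^{-i}$ and $w_i=w(z_i)$, $i\ge0$, this gives
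$$
S(\eps)\asymp\sum_{i:\,z_i\ge\eps}w_i,\qquad 0<\eps\le1/2 .
$$
\end{remark}

We first recall how the equation is restarted using the resolvent of the first kind; see \cite{ajlp} for this technique. Let $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $K*L=1$, and let $\Pi=-L'$. Set $X_v=x_0$ for $v<0$ and
$$
Z_t=\int_0^t\big(b(X_v)-b_0\big)dv+\int_0^t\sigma(X_v)\,dW_v .
$$
For $0\le s<T$ and $0<t\le T-s$ define
\begin{gather*}
d_s(t)=b_0+\int_{-\infty}^s\Pi(s+t-v)X_v\,dv,\\
N_s(t)=\int_0^td_s(u)\,du=b_0t+\int_{-\infty}^s\big(L(s-v)-L(s+t-v)\big)X_v\,dv .
\end{gather*}
The function $d_s$ is the drift produced by the past. It is $\mathcal F_s$-measurable and nonincreasing, so $N_s$ is concave. The smallest value of $d_s$ is
$$
\Delta_s:=d_s(T-s)=b_0+\int_{-\infty}^s\Pi(T-v)X_v\,dv .
$$
Note that $\Delta_s$ is nondecreasing in $s$, and $\Delta_0=b_0+x_0L(T)>0$.

\begin{lemma}\label{lem:restart}
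For $0\le s<T$ and $0<t\le T-s$, almost surely,
\begin{gather}
\int_0^tL(t-u)X_{s+u}\,du=N_s(t)+Z_{s+t}-Z_s,\label{restartL}\\
X_{s+t}=(K*d_s)(t)+\int_0^tK(t-u)\,dZ_{s+u},\label{restartK}\\
K(t)N_s(t)\le(K*d_s)(t)\le Ct^{\alpha-1}N_s(t).\label{forward}
\end{gather}
\end{lemma}
\begin{proof}
Convolving \eqref{sve} with $L$ and using the stochastic Fubini theorem, we get $(L*X)(t)=x_0\int_0^tL(u)\,du+b_0t+Z_t$. The difference of these identities at $s+t$ and $s$ is \eqref{restartL}. Consequently, the two sides of \eqref{restartK} have the same convolution with $L$, so they agree for a.e.\ $t$. Both are continuous in probability for $t>0$, which gives \eqref{restartK}. The left inequality in \eqref{forward} holds because $K$ decreases. For the right one, split the convolution at $t/2$ and use $d_s(t/2)\le2N_s(t)/t$.
\end{proof}

We will study $X$ on an interval $[s,s+\ell]\subset[0,T]$ at a level $y>0$. The process $Y_t=X_{s+\ell t}/y$, $t\in[0,1]$, satisfies
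\begin{equation}\label{scaled}
(L*Y)(t)=a(t)+\int_0^t\beta_u\,du+M_t,\qquad Y=K*a'+K*\beta+K*dM .
\end{equation}
Here $a(t)=N_s(\ell t)/(y\ell^{1-\alpha})$, $|\beta_t|\le B\ell^\alpha Y_t$, and $M$ is a continuous martingale with $d\langle M\rangle_t\le\eta^2\max\{Y_t,Y_t^2\}\,dt$, where
\begin{equation}\label{eta}
\eta=\eta(y,\ell)=\frac{\ell^H\sigma(y)}{y}=\frac{1}{r(y)}\Big(\frac{\ell^\alpha}{y}\Big)^{H/\alpha}.
\end{equation}
We write $\Prob_s$ and $\E_s$ for conditioning on $\mathcal F_s$. The next lemma treats the case of small $\eta$.

\begin{lemma}\label{lem:gauss}
There are $\ell_0,Q_0,c>0$ such that, if $\ell\le\ell_0$, $Q\ge Q_0$ and $\eta(y,\ell)\le Q^{-1/2}$, then on the event $\{N_s(\ell)\ge y\ell^{1-\alpha}\}$
$$
\Prob_s\Big(X_{s+\ell}\le\frac y8\Big)\le e^{-cQ},\qquad
\Prob_s\Big(\int_s^{s+\ell}X_v\,dv\le\frac{y\ell}{16}\Big)\le e^{-cQ}.
$$
\end{lemma}
\begin{proof}
We argue conditionally on $\mathcal F_s$. Since $\eta$ is nonincreasing in $y$, we can increase $y$ and assume that $a(1)=1$. Put $G=K*a'$. By \eqref{forward} and concavity,
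$$
t^\alpha/\Gamma(\alpha)\le G(t)\le Ct^{\alpha-1}.
$$
In particular, $G\ge1/4$ on $[1/2,1]$.

For $p\ge2$ let $A=\sup_{0<t\le1}t^{1-\alpha}\norm{Y_t-G(t)}_p$. This quantity is finite, and $1+\norm{Y_u}_p\le(C+A)u^{\alpha-1}$. For continuous martingales, the Burkholder--Davis--Gundy inequality in $L^p$ holds with constant $C\sqrt p$ \cite{by}. Together with Minkowski's inequality it yields
\begin{align*}
\norm{Y_t-G(t)}_p\le{}& B\ell^\alpha\int_0^tK(t-u)\norm{Y_u}_p\,du\\
&+C\sqrt{p/Q}\,\Big(\int_0^tK(t-u)^2\big(1+\norm{Y_u}_p\big)^2du\Big)^{1/2}.
\end{align*}
Since $t^{2\alpha-1}\le t^{2\alpha-3/2}\le t^{\alpha-1}$, we obtain
$$
A\le C\big(\ell^\alpha+\sqrt{p/Q}\big)(1+A).
$$
Take $p=cQ$ with $c$ small, $Q_0=2/c$, and $\ell_0$ small. Then $\norm{Y_t-G(t)}_p\le1/(8e)$ for $t\in[1/2,1]$. Markov's inequality, applied to $Y_1-G(1)$ and to $\int_{1/2}^1(Y_t-G(t))\,dt$, gives both claims.
\end{proof}

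From now on we also assume that $B\ell_0^\alpha\le1$ and $\ell_0\le T$. If the drift is too weak to keep $X$ at the level $y$, mass of order $y\ell$ is produced only with small probability. The following lemma shows that this probability is at least linear in the drift.

\begin{lemma}\label{lem:sparse}
If $\ell\le\ell_0$ and $\eta(y,\ell)\le1$, then
$$
\E_s\min\Big\{\frac1{y\ell}\int_s^{s+\ell}X_v\,dv,\,1\Big\}\ge c\min\Big\{\frac{N_s(\ell)}{y\ell^{1-\alpha}},\,1\Big\}.
$$
\end{lemma}
\begin{proof}
Put $m_t=\int_0^tY_u\,du$ and $\zeta=\inf\{t:m_t=1\}\wedge1$, and denote
$$
p=\E_sm_\zeta,\qquad V=\E_s\langle M\rangle_\zeta .
$$
We have to prove that $p\ge c\min\{a(1),1\}$.

We first estimate $V$. For $\theta>0$ let $K_\theta$ solve $K_\theta=K-\theta K*K_\theta$. Its Laplace transform is $1/(z^\alpha+\theta)$, and $|z^\alpha+\theta|^2\ge|z|^{2\alpha}+\theta^2$ for $\operatorname{Re}z\ge0$. As $2\alpha>1$, Plancherel's theorem allows us to fix $\theta$ with $\norm{K_\theta}^2_{L^2(0,1)}\le1/4$. By \eqref{scaled},
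$$
Y=K_\theta*(\theta Y+a'+\beta)+K_\theta*dM .
$$
Apply Young's inequality to the first term and the It\^o isometry to the second term, with $M$ stopped at $\zeta$. This gives
$$
\E_s\int_0^\zeta Y_t^2\,dt\le\frac12\E_s\big((\theta+1)m_\zeta+a(1)\big)^2+\frac V2 .
$$
Since $V\le p+\E_s\int_0^\zeta Y_t^2\,dt<\infty$ and $m_\zeta^2\le m_\zeta$, it follows that
\begin{equation}\label{Vbound}
V\le C\big(p+a(1)^2\big).
\end{equation}

Now let $F=\{m_1<1\}$ and $\overline M=\int_0^1M_{t\wedge\zeta}\,dt$. Then
$$
\Prob_s(F^c)\le p,\qquad \E_s\overline M=0,\qquad \E_s\overline M^2\le V .
$$
Integrate the first identity in \eqref{scaled} over $[0,1]$. By concavity $\int_0^1a(t)\,dt\ge a(1)/2$, so on $F$ we get $a(1)/2+\overline M\le Cm_\zeta$. Taking expectations over $F$ and using \eqref{Vbound},
$$
\frac{a(1)}2(1-p)\le Cp+\E_s\big[\overline M\,\mathbf 1_{F^c}\big]\le Cp+\sqrt{Vp}\le Cp+Ca(1)\sqrt p .
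$$
Hence either $p\ge c$ or $p\ge c\,a(1)$.
\end{proof}

The two lemmas combine into one exponential estimate.

\begin{proposition}\label{prop:laplace}
There is $c_0>0$ with the following property. Let $[s,s+h]\subset[0,T)$, $\ell\le h\wedge\ell_0$ and $D,Q>0$. Suppose that
\begin{equation}\label{Qcond}
Q\le\psi\big(D^{H/\alpha}r(y)\big),\quad\text{where}\quad y=\frac{D\ell^\alpha}{Q\wedge1}.
\end{equation}
Then on $\{\Delta_s\ge D\}$
$$
\E_s\exp\Big\{-\frac{Q}{D\ell^{1+\alpha}}\int_s^{s+h}X_v\,dv\Big\}\le\exp\Big\{-\frac{c_0Qh}{\ell}\Big\}.
$$
\end{proposition}
\begin{proof}
The interval contains at least $h/(2\ell)$ consecutive intervals of length $\ell$, and $\Delta$ is nondecreasing. By successive conditioning, it is enough to consider $h=\ell$.

We have $N_s(\ell)\ge D\ell=(Q\wedge1)y\ell^{1-\alpha}$. By \eqref{eta} and \eqref{Qcond}, $\eta(y,\ell)\le(Q\vee1)^{-1/2}$. Denote $m=(y\ell)^{-1}\int_s^{s+\ell}X_v\,dv$. The claim is that $\E_se^{-(Q\vee1)m}\le e^{-cQ}$.

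By Lemma~\ref{lem:sparse} and the inequality $e^{-m}\le1-\frac12(m\wedge1)$, we have $\E_se^{-m}\le e^{-c(Q\wedge1)}$. This proves the claim for $Q$ in any bounded range. For large $Q$, Lemma~\ref{lem:gauss} gives $\E_se^{-Qm}\le e^{-Q/16}+e^{-cQ}$, which suffices.
\end{proof}

We can now prove the upper estimate. The proof shows that $\Delta$ grows geometrically on a sequence of intervals approaching $T$, until it is so large that Lemma~\ref{lem:gauss} keeps $X_T$ above $\eps$.

\begin{theorem}\label{thm:upper}
Assume $(A1)$, $(A2)$ and one of $(R^\pm)$. Then for $0<\eps\le1/2$
$$
\Prob(X_T\le\eps)\le C\exp\big\{-c\,S(\eps)^{1+1/\alpha}\big\}.
$$
\end{theorem}
\begin{proof}
Write $S=S(\eps)$. We may assume that $S$ exceeds a large constant. Put
$$
q=1+c_0\Pi(1)/8,\qquad c_1=\Delta_0\wedge1,\qquad c_2=\big(c_1w(1)^{1+1/\alpha}\big)\wedge1,
$$
and for $i,j\ge0$ let
$$
D_j=\Delta_0q^j,\qquad Q_{ij}=c_1q^{\kappa j}w_i^{1+1/\alpha}.
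$$
We have $\psi(zz')\ge\psi(z)\psi(z')$, $\psi(D_j^{H/\alpha})\ge c_1q^{\kappa j}$ and $\psi(r(z_i))=w_i^{1+1/\alpha}$. Therefore
\begin{equation}\label{Qij}
Q_{ij}\le\psi\big(D_j^{H/\alpha}r(y)\big)\quad\text{whenever}\quad r(y)\ge r(z_i).
\end{equation}
Define $h_{ij}$ by
$$
h_{ij}^\alpha=\sqrt{z_i}\ \text{ under }(R^+),\qquad h_{ij}^\alpha=c_2z_i/D_j\ \text{ under }(R^-).
$$
In both cases $h_{i'j'}\le\frac34h_{ij}$ for $i'>i$ and $j'\ge j$.

Let $n$ be the largest index with $c_2z_n\ge8\eps$. Let $i_0$ be the least index $i$ with $h_{i0}\le\ell_0$ and, under $(R^+)$, also with
\begin{equation}\label{i0}
\sqrt{z_i}\le\Delta_0\min\big\{1,\,w(1)^{-1/\alpha}/S\big\}.
\end{equation}
Under $(R^+)$ the $w_i$ are bounded and $i_0\le C\log S$. Under $(R^-)$ the index $i_0$ is a constant. In either case, Remark~\ref{rem:dyadic} shows that $\sum_{i=i_0}^nw_i\ge c_3S$ for large $S$, with a constant $c_3>0$.

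Put
$$
S_j=c_4S\,q^{-\frac{\kappa\alpha j}{2(1+\alpha)}},\qquad u_j=c_1q^{\kappa j}S_j^{1+1/\alpha},
$$
where the constant $c_4\le1$ is such that $2\sum_{j\ge0}S_j<c_3S$. Then $u_j=c\,q^{\kappa j/2}S^{1+1/\alpha}$.

Starting from $i_0$, form consecutive blocks of indices $I_0,I_1,\dots$, where $I_j$ is the shortest block with $\sum_{i\in I_j}w_i\ge S_j$. Stop at the first block $I_{j_*}$ that contains an index $i_*$ with
\begin{equation}\label{stop}
w_{i_*}>4^{-\alpha}S_{j_*}.
\end{equation}
For each earlier block $\sum_{i\in I_j}w_i\le2S_j$. By the choice of $c_4$, all blocks up to and including the last one fit into $[i_0,n]$. In particular, the procedure does stop.

For $j<j_*$ and $i\in I_j$ consider the intervals
$$
F_{ij}=\big[T-h_{ij},\,T-\tfrac34h_{ij}\big].
$$
They do not overlap, they are ordered as the indices $i$ are, and they lie to the left of $t_{j_*}:=T-h_{i_*j_*}$. For $j<j_*$ let $t_j$ be the left endpoint of the first interval $F_{ij}$, $i\in I_j$.

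We apply Proposition~\ref{prop:laplace} on $F_{ij}$ with
$$
D=D_j,\qquad Q=Q_{ij},\qquad \ell=h_{ij}(w_i/S_j)^{1/\alpha}\le h_{ij}/4 .
$$
Let us check \eqref{Qcond}. Under $(R^+)$ we have $w_i\le w(1)$, and \eqref{i0} gives
$$
y\ge\frac{D_j\ell^\alpha}{Q_{ij}}\ge\frac{\Delta_0\sqrt{z_i}}{w(1)^{1/\alpha}S}\ge z_i .
$$
Under $(R^-)$ we have $Q_{ij}\wedge1\ge c_2$, so $y\le D_jh_{ij}^\alpha/c_2=z_i$. In both cases $r(y)\ge r(z_i)$, and \eqref{Qij} applies.

With this choice of parameters,
$$
\frac{Q}{D\ell^{1+\alpha}}=\frac{u_j}{D_jh_{ij}^{1+\alpha}},\qquad \frac{Qh_{ij}}{\ell}=\frac{u_jw_i}{S_j}.
$$
Let $\Xi_j=\sum_{i\in I_j}h_{ij}^{-1-\alpha}\int_{F_{ij}}X_v\,dv$. Successive conditioning yields
$$
\E\big[e^{-u_j\Xi_j/D_j};\ \Delta_{t_j}\ge D_j\big]\le e^{-c_0u_j/4}.
$$
On the other hand, $\Delta_{t_{j+1}}\ge\Delta_{t_j}+\Pi(1)\Xi_j$ by the definition of $\Delta$. So the inequalities $\Delta_{t_j}\ge D_j$ and $\Delta_{t_{j+1}}<qD_j$ force $\Xi_j/D_j<c_0/8$. By Markov's inequality,
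$$
\Prob\big(\Delta_{t_j}\ge D_j,\ \Delta_{t_{j+1}}<D_{j+1}\big)\le e^{-c_0u_j/8}.
$$
As $\Delta_{t_0}\ge D_0$, summation over $j<j_*$ gives
\begin{equation}\label{growth}
\Prob\big(\Delta_{t_{j_*}}<D_{j_*}\big)\le\sum_{j\ge0}e^{-c_0u_j/8}\le C\exp\big\{-cS^{1+1/\alpha}\big\}.
\end{equation}

Finally, we use Lemma~\ref{lem:gauss} with $s=t_{j_*}$, $\ell=T-s$, $y=D_{j_*}\ell^\alpha$ and $Q=Q_{i_*j_*}$. By \eqref{stop}, $Q\ge c\,u_{j_*}\ge cS^{1+1/\alpha}$, which exceeds $Q_0$ for large $S$. Under $(R^+)$ we have $y\ge z_{i_*}$ by \eqref{i0}, and under $(R^-)$ we have $y=c_2z_{i_*}$. In both cases $r(y)\ge r(z_{i_*})$ and $y\ge8\eps$. By \eqref{eta} and \eqref{Qij}, $\eta(y,\ell)\le Q^{-1/2}$. Moreover, $\Delta_s\ge D_{j_*}$ implies $N_s(\ell)\ge y\ell^{1-\alpha}$. Hence
$$
\Prob\big(X_T\le\eps,\ \Delta_{t_{j_*}}\ge D_{j_*}\big)\le\exp\big\{-cS^{1+1/\alpha}\big\}.
$$
Adding \eqref{growth} completes the proof.
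\end{proof}

\section{Lower small ball estimates via change of measure}\label{sec3}

In this section we keep $X$ small by adding the drift $-\lambda(t)\sigma(X_t)^2$, where $\lambda$ is a deterministic nonnegative step function, and we estimate the entropy of this change of measure. A Girsanov argument was used in \cite{huber} to keep a solution in a low tube with positive probability. Here the order of the cost has to be optimal as $\eps\to0$. The one-sided moment bound in the next lemma, and the use of positivity in \eqref{budget} below, follow \cite[Theorem 2.2 and Proposition 3.7]{sr}.

\begin{lemma}\label{lem:girsanov}
The stochastic exponential $\mathcal E$ of $-\int_0^\cdot\lambda(t)\sigma(X_t)\,dW_t$ is a martingale on $[0,T]$. Under the measure $d\tP=\mathcal E_T\,d\Prob$ we have $\sup_{t\le T}\tE X_t^2<\infty$ and
\begin{equation}\label{entropy}
\tE\log\mathcal E_T=\frac12\tE\int_0^T\lambda(t)^2\sigma(X_t)^2\,dt .
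\end{equation}
\end{lemma}
\begin{proof}
Let $\tau_i=\inf\{t:X_t\ge i\}\wedge T$ and $d\Prob^i=\mathcal E_{\tau_i}d\Prob$. The added drift is nonpositive, so
$$
0\le X_t\le x_0+\int_0^tK(t-s)b(X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dW^i_s,
$$
where $W^i$ is a Wiener process under $\Prob^i$. The coefficients have linear growth. Hence localization, the It\^o isometry and Gronwall's inequality with the kernel $K^2$ give $\sup_t\E^iX_t^2\le C$ for all $i$. Therefore
$$
\E\big[\mathcal E_{\tau_i}\log\mathcal E_{\tau_i}\big]=\frac12\E^i\int_0^{\tau_i}\lambda(t)^2\sigma(X_t)^2\,dt
$$
is bounded in $i$, and the variables $\mathcal E_{\tau_i}$ are uniformly integrable. So $\mathcal E$ is a martingale. The same moment bound then holds under $\tP$, and \eqref{entropy} follows from Girsanov's theorem.
\end{proof}

Under $\tP$ we have
$$
dZ_t=\big(b(X_t)-b_0-\lambda(t)\sigma(X_t)^2\big)dt+\sigma(X_t)\,d\widetilde W_t,
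$$
where $\widetilde W$ is a Wiener process and the stochastic integral is a square integrable martingale. Suppose that $\lambda(t)$ equals a constant $\lambda$ on $[s,s+h)$. Put $Y_t=X_{s+t}$ and
$$
\overline m=\tE\int_0^hY_t\,dt,\qquad \overline N=\tE N_s(h),\qquad V=\tE\int_0^h\sigma(Y_t)^2\,dt .
$$
Taking expectations in \eqref{restartL}, we obtain
\begin{equation}\label{budget}
\tE(L*Y)(h)+\lambda V\le\overline N+B\overline m .
\end{equation}
Both terms on the left are nonnegative. The next lemma specifies how large $\lambda$ has to be for the mean mass $\overline m$ to be small.

\begin{lemma}\label{lem:mass}
There are $\ell_1,c_*\in(0,1]$ such that
$$
\overline m\le C\ell^\alpha\big(h+\overline N\big)
$$
whenever $\ell\le\ell_1$ and one of the following conditions holds:
\begin{itemize}
\item[$(a)$] $\lambda=\sigma(\ell^\alpha)^{-2}$;
\item[$(b)$] $(R^+)$ is satisfied, and $\lambda=Q/\ell$ for some $Q\ge r(c_*\ell^\alpha/Q)^{\alpha/H}$.
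\end{itemize}
\end{lemma}
\begin{proof}
The function $g(v)=v/\sigma(v)^2$ is nonincreasing by $(A2)$. Hence
\begin{equation}\label{young}
Y_t\le v+g(v)\sigma(Y_t)^2\quad\text{for every } v>0 .
\end{equation}
In case $(a)$ take $v=\ell^\alpha$. By \eqref{budget}, $\overline m\le\ell^\alpha(h+\overline N+B\overline m)$, and the claim follows if $B\ell_1^\alpha\le1/2$.

In case $(b)$ we let $v$ depend on the recent past. Put $x=c_*\ell^\alpha/Q$. The condition on $Q$ means that $x^\kappa r(x)^2\le c_*^\kappa\ell^{2H}$. Since $g(v)=v^{\kappa-1}r(v)^2$ and $r$ is nondecreasing,
\begin{equation}\label{gbounds}
\frac{g(x)}{\lambda}\le c_*^{\kappa-1}\ell^\alpha,\qquad\int_0^xg(v)\,dv\le\frac{c_*^\kappa\ell^{2H}}{\kappa}.
\end{equation}
Define
$$
k(t)=\big(L(t)-L(\ell)\big)_+,\qquad U=k*Y,\qquad\omega=\Big(2\int_0^\ell k(t)\,dt\Big)^{-1}\asymp\ell^{\alpha-1}.
$$
Then $0\le U\le L*Y$ and $\omega\int_0^hU_t\,dt\le\frac12\int_0^hY_t\,dt$. The kernel $L-k=\min\{L,L(\ell)\}$ is Lipschitz and nonincreasing. So, by \eqref{restartL}, $U$ is a continuous semimartingale with $U_0=0$ and
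$$
dU_t=dZ_{s+t}+\big(d_s(t)+J_t-L(\ell)Y_t\big)dt,
$$
where $J_t=\int_0^{(t-\ell)_+}\Pi(t-u)Y_u\,du\ge0$.

For $\delta>0$ define $\phi\in C^2[0,\infty)$ by $\phi(0)=\phi'(0)=0$ and
$$
\phi''(u)=\big(g(\omega u+\delta)-g(x)\big)_+ .
$$
By \eqref{gbounds},
$$
0\le\phi'\le\Phi:=\omega^{-1}\int_0^xg(v)\,dv\le Cc_*^\kappa\ell^\alpha,
$$
where $C$ depends only on $H$. Apply It\^o's formula to $\phi(U)$, and discard the nonnegative drifts $d_s$ and $J$. Using \eqref{budget}, we get
\begin{align*}
\frac12\tE\int_0^h\phi''(U_t)\sigma(Y_t)^2\,dt&\le\Phi\big(\tE U_h+\lambda V+(B+L(\ell))\overline m\big)\\
&\le\Phi\big(\overline N+(2B+L(\ell))\overline m\big).
\end{align*}
Now integrate \eqref{young} with $v=\omega U_t+\delta$, noting that $g(v)\le\phi''(U_t)+g(x)$. By \eqref{budget}, \eqref{gbounds} and the last display,
$$
\frac{\overline m}2\le\delta h+2\Phi\big(\overline N+(2B+L(\ell))\overline m\big)+c_*^{\kappa-1}\ell^\alpha\big(\overline N+B\overline m\big).
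$$
Choose $c_*$ so that $2\Phi L(\ell)\le1/8$. Then choose $\ell_1$ so that the terms containing $B$ add up to at most $\overline m/8$. Letting $\delta\to0$, we arrive at $\overline m\le C\ell^\alpha\overline N$.
\end{proof}

We call a pair $(\ell,\lambda)$ admissible if it satisfies the assumptions of Lemma~\ref{lem:mass}. Put $h_k=2^{-k}T$ and $s_k=T-h_k$.

\begin{proposition}\label{prop:lower}
There are constants $C_*,c,C$ with the following property. Let $n\ge0$, and let $(\ell_k,\lambda_k)$, $0\le k<n$, be admissible pairs with $\sum_{k<n}(\ell_k/h_k)^\alpha\le1$. Then
$$
\Prob\big(X_T\le C_*h_n^\alpha\big)\ge c\exp\Big\{-C\sum_{k<n}\lambda_kh_k\Big\}.
$$
\end{proposition}
\begin{proof}
Take $\lambda(t)=\lambda_k$ on $[s_k,s_{k+1})$ for $k<n$, and $\lambda(t)=0$ on $[s_n,T]$. Denote
$$
\overline m_k=\tE\int_{s_k}^{s_{k+1}}X_v\,dv,\qquad\mu_k=h_k^{-1-\alpha}\,\overline m_k,\qquad R_s=N_s(T-s).
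$$
We claim that
\begin{equation}\label{reservoir}
\tE R_{s_k}\le Ch_k\Big(1+\sum_{j<k}\mu_j\Big),\qquad0\le k\le n .
\end{equation}
This is clear for $k=0$. Let $k\ge1$ and $s\in[s_{k-1},s_k]$. Subtracting the identities \eqref{restartL} for the intervals $[s,T]$ and $[s_k,T]$, we find
$$
R_{s_k}=R_s-\int_s^{s_k}L(T-v)X_v\,dv+Z_{s_k}-Z_s .
$$
Hence $\tE R_{s_k}\le\tE R_s+B\overline m_{k-1}$. We average this over $s\in[s_{k-1},s_k]$, using
$$
R_s=b_0(T-s)+x_0\int_s^TL(v)\,dv+\int_0^s\big(L(s-v)-L(T-v)\big)X_v\,dv .
$$
The first two terms are at most $Ch_k$. For $v\in[s_j,s_{j+1}]$ with $j\ge k-2$, the average of $L(s-v)\mathbf 1_{\{s>v\}}$ is at most $Ch_k^{-\alpha}$. For $j\le k-3$ we have
$$
L(s-v)-L(T-v)\le(T-s)\Pi(s-v)\le Ch_kh_j^{-1-\alpha}.
$$
This proves \eqref{reservoir}.

As $N_{s_k}(s_{k+1}-s_k)\le R_{s_k}$, Lemma~\ref{lem:mass} and \eqref{reservoir} yield
$$
\mu_k\le C(\ell_k/h_k)^\alpha\Big(1+\sum_{j<k}\mu_j\Big).
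$$
Therefore
$$
1+\sum_{j<n}\mu_j\le\prod_{k<n}\big(1+C(\ell_k/h_k)^\alpha\big)\le C,
$$
and $\tE R_{s_k}\le Ch_k$ for all $k\le n$. By \eqref{entropy} and \eqref{budget},
\begin{equation}\label{cost}
\tE\log\mathcal E_T\le\frac12\sum_{k<n}\lambda_k\big(\tE R_{s_k}+B\overline m_k\big)\le C\sum_{k<n}\lambda_kh_k .
\end{equation}

By \eqref{restartK} and \eqref{forward}, the bounded function $f(t)=\tE X_{s_n+t}$ satisfies
$$
f(t)\le Ch_nt^{\alpha-1}+B(K*f)(t),\qquad 0<t\le h_n .
$$
Iterating, we get $f(t)\le Ch_nt^{\alpha-1}$. In particular, $\tE X_T\le C_*h_n^\alpha/2$ for some constant $C_*$. So the event $F=\{X_T\le C_*h_n^\alpha\}$ satisfies $\tP(F)\ge1/2$. It remains to combine \eqref{cost} with the entropy inequality
$$
\tP(F)\log\frac1{\Prob(F)}\le\tE\log\mathcal E_T+\log2 .\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:lower}
Assume $(A1)$, $(A2)$ and one of $(R^\pm)$. Then for $0<\eps\le1/2$
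$$
\Prob(X_T\le\eps)\ge c\exp\big\{-C\,S(\eps)^{1+1/\alpha}\big\}.
$$
\end{theorem}
\begin{proof}
Write $S=S(\eps)$ and note that $S\ge S(1/2)>0$. Let $n$ be the least nonnegative integer with $C_*h_n^\alpha\le\eps$. If $n=0$, the claim follows at once from Proposition~\ref{prop:lower}. Otherwise $h_{n-1}^\alpha>\eps/C_*$. We have to find admissible pairs with
$$
\sum_{k<n}(\ell_k/h_k)^\alpha\le1,\qquad\sum_{k<n}\lambda_kh_k\le CS^{1+1/\alpha}.
$$
Below, $c_5\in(0,1]$ is a sufficiently small constant.

Case 1: $(R^+)$ holds. Put
$$
Q_k=\max\big\{r(h_k^{\alpha/2})^{\alpha/H},\,h_k^{\alpha/2}\big\},\qquad\Sigma=\sum_{k<n}Q_k^{\alpha/(1+\alpha)}.
$$
On bounded sets $r$ is bounded, so $r^{\alpha/H}\asymp\psi(r)$ there. The points $h_k^{\alpha/2}$, $k<n$, form a geometric progression in $[c\sqrt\eps,C]$. By Remark~\ref{rem:dyadic}, $\Sigma\le C(1+S)\le CS$. Define
$$
(\ell_k/h_k)^\alpha=c_5\,Q_k^{\alpha/(1+\alpha)}/\Sigma,\qquad\lambda_k=Q_k/\ell_k .
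$$
For small $c_5$ we have $\ell_k\le\ell_1$. Moreover, $c_*\ell_k^\alpha/Q_k\le h_k^{\alpha/2}$, so condition $(b)$ of Lemma~\ref{lem:mass} holds. Finally, $\sum_{k<n}(\ell_k/h_k)^\alpha=c_5$ and
$$
\sum_{k<n}\lambda_kh_k=c_5^{-1/\alpha}\,\Sigma^{1/\alpha}\sum_{k<n}Q_k^{\alpha/(1+\alpha)}\le CS^{1+1/\alpha}.
$$

Case 2: $(R^-)$ holds. Let $i_1\ge1$ be the largest index with $z_{i_1}\ge\eps$. For $0\le i\le i_1$ put
$$
\vartheta_i=(z_iS/w_i)^{1/\alpha},
$$
and note that $\vartheta_{i-1}\le C\vartheta_i$. Let $i(k)$ be the least $i\le i_1$ with $\vartheta_i\le h_k$. If there is no such index, let $i(k)=i_1$. Define
$$
\ell_k^\alpha=c_5z_{i(k)},\qquad\lambda_k=\sigma(\ell_k^\alpha)^{-2}.
$$
Summing geometric series, we obtain
\begin{align*}
\sum_{k<n}(\ell_k/h_k)^\alpha&\le c_5\sum_{i\le i_1}\ \sum_{k:\,h_k\ge\vartheta_i}\frac{z_i}{h_k^\alpha}+c_5\sum_{k<n}\frac{2\eps}{h_k^\alpha}\\
&\le Cc_5\Big(\sum_{i\le i_1}\frac{w_i}{S}+1\Big)\le Cc_5 .
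\end{align*}
Fix $c_5$ so that this is at most $1$ and $c_5\le\ell_1^\alpha$. Then the pairs are admissible by condition $(a)$.

The indices $k$ with $i(k)=0$ contribute at most $C$ to $\sum_k\lambda_kh_k$. If $i(k)=i\ge1$, then $h_k<\vartheta_{i-1}\le C\vartheta_i$. Also, since $r(z_i)\ge r(1)$,
$$
\lambda_k\le C\sigma(z_i)^{-2}=Cz_i^{-1/\alpha}r(z_i)^2\le Cz_i^{-1/\alpha}w_i^{1+1/\alpha}.
$$
So all such $k$ together contribute at most
$$
C\vartheta_iz_i^{-1/\alpha}w_i^{1+1/\alpha}=CS^{1/\alpha}w_i .
$$
Summation over $i\le i_1$ finishes the proof.
\end{proof}

\section{Atoms and negative moments of rough Volterra processes}\label{sec4}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give our main result.

\begin{theorem}\label{thm:main}
Assume $(A1)$, $(A2)$ and one of $(R^\pm)$, and let $S$ be given by \eqref{defS}. For each $T>0$ there is $C\ge1$ such that every nonnegative continuous weak solution of \eqref{sve} satisfies
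$$
C^{-1}\exp\big\{-C\,S(\eps)^{1+1/\alpha}\big\}\le\Prob(X_T\le\eps)\le C\exp\big\{-C^{-1}S(\eps)^{1+1/\alpha}\big\}
$$
for all $0<\eps\le1/2$.
\end{theorem}

\begin{corollary}\label{cor:atom}
Under the assumptions of Theorem~\ref{thm:main}, the following statements hold for every $T>0$.
\begin{itemize}
\item[$(1)$] $\Prob(X_T=0)>0$ if and only if \eqref{test} is satisfied.
\item[$(2)$] The set $\{t\le T:X_t=0\}$ has positive Lebesgue measure with positive probability if and only if \eqref{test} is satisfied.
\item[$(3)$] Let $\Lambda=\liminf_{\eps\to0}S(\eps)^{1+1/\alpha}/\log(1/\eps)$. Then $\E X_T^{-p}<\infty$ for some $p>0$ if and only if $\Lambda>0$, and for all $p>0$ if and only if $\Lambda=\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
Letting $\eps\to0$ in Theorem~\ref{thm:main}, we see that the atom is present exactly when $S(0+)<\infty$. Under $(R^+)$ we have $\psi(r)\asymp r^{\alpha/H}$ on $(0,1]$, so this is condition \eqref{test}. Under $(R^-)$ both integrals diverge. This proves (1), and (2) follows by Fubini's theorem.

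The upper estimate gives $\E X_T^{-p}<\infty$ for $p<\Lambda/C$. Conversely, if this moment is finite, then $\Prob(X_T\le\eps)=O(\eps^p)$, and the lower estimate gives $\Lambda\ge p/C$. This proves (3).
\end{proof}

\begin{remark}
None of these criteria involves the drift, the initial value or the horizon. This is in contrast with the Cox--Ingersoll--Ross diffusion, where the range of finite negative moments is determined by $b(0)$.
\end{remark}

\begin{remark}
The monotonicity assumptions are needed only up to constant factors. Section~\ref{sec2} uses only an upper bound on the diffusion coefficient, and Section~\ref{sec3} uses only a lower bound and linear growth. Hence Theorem~\ref{thm:main} remains true for any continuous coefficient that is comparable on $(0,\infty)$ with a function satisfying $(A2)$ and one of $(R^\pm)$.
\end{remark}

\subsection{Examples}
In all examples the drift and the initial value satisfy $(A1)$, $\nu>0$, and the asymptotic relations refer to $\eps\to0$.

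\subsubsection{Rough constant elasticity of variance model}
Let $\sigma(x)=\nu x^\gamma$ with $1/2\le\gamma\le1$, so that $r(x)=\nu^{-1}x^{1/(2\alpha)-\gamma}$.

If $\gamma<1/(2\alpha)$, then \eqref{test} holds, and $\Prob(X_T=0)>0$ for every $T>0$. The case $\gamma=1/2$ with affine drift is the result of \cite{bj,fgw} for the rough Heston model.

If $\gamma=1/(2\alpha)$, then $w$ is constant and
$$
-\log\Prob(X_T\le\eps)\asymp\big(\log(1/\eps)\big)^{1+1/\alpha}.
$$
Thus all negative moments are finite in the critical case, however large $\nu$ is.

If $\gamma>1/(2\alpha)$, then $S(\eps)\asymp w(\eps)$ and
$$
-\log\Prob(X_T\le\eps)\asymp\eps^{-(2\gamma-1/\alpha)} .
$$

\subsubsection{Log-normal Volterra model}
The choice $\sigma(x)=\nu x$ includes the model of \cite{sr} with linear drift. Here
$$
-\log\Prob(X_T\le\eps)\asymp\eps^{-4H/(2H+1)} .
$$
Consequently, $\E\exp\{\theta X_T^{-4H/(2H+1)}\}$ is finite for small $\theta>0$ and infinite for large $\theta$. This is so even for $b\equiv0$. Hence the lower tail is much lighter than the log-normal tail of the corresponding diffusion.

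\subsubsection{Logarithmic perturbations of the critical coefficient}
Let
$$
\sigma(x)=\nu x^{1/(2\alpha)}\big(\log(A+1/x)\big)^\beta,\qquad\beta\in\mathbb R,
$$
where $A$ is large enough for $(A2)$ to hold. Put
$$
\beta_1=\frac{H}{\alpha^2},\qquad\beta_2=\frac{H(1+\alpha)}{\alpha^2}.
$$
There is an atom at zero if and only if $\beta>\beta_2$. In the remaining cases
$$
-\log\Prob(X_T\le\eps)\asymp
\begin{cases}
(\log(1/\eps))^{1+1/\alpha-2\beta}, & \beta\le0,\\
(\log(1/\eps))^{1+1/\alpha-\alpha\beta/H}, & 0\le\beta<\beta_2,\\
(\log\log(1/\eps))^{1+1/\alpha}, & \beta=\beta_2 .
\end{cases}
$$
All negative moments are finite for $\beta<\beta_1$. For $\beta=\beta_1$, those of small order are finite and those of large order are infinite. For $\beta_1<\beta\le\beta_2$, the variable $X_T$ is almost surely positive but has no finite negative moment.

\begin{thebibliography}{99}

\bibitem{ajlp}
E.~Abi Jaber, M.~Larsson, and S.~Pulido.
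\newblock Affine Volterra processes.
\newblock {\em Ann. Appl. Probab.}, 29(5):3155--3200, 2019.

\bibitem{by}
M.~T. Barlow and M.~Yor.
\newblock Semi-martingale inequalities via the Garsia--Rodemich--Rumsey lemma, and applications to local times.
\newblock {\em J. Funct. Anal.}, 49(2):198--229, 1982.

\bibitem{bondi}
A.~Bondi and S.~Pulido.
\newblock Feller's test for explosions of stochastic Volterra equations.
\newblock 2024. arXiv:2406.13537.

\bibitem{bj}
A.~Bourdon and T.~Jeannin.
\newblock Moments and boundary attainment in Volterra volatility models: Bergomi and rough Heston.
\newblock 2026. arXiv:2606.07482.

\bibitem{eleuch}
O.~El Euch and M.~Rosenbaum.
\newblock The characteristic function of rough Heston models.
\newblock {\em Math. Finance}, 29(1):3--38, 2019.

\bibitem{feller}
W.~Feller.
\newblock Two singular diffusion problems.
\newblock {\em Ann. of Math. (2)}, 54:173--182, 1951.

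\bibitem{fgw}
M.~Friesen, S.~Gerhold, and K.~Wiedermann.
\newblock Boundary behaviour of the Volterra square-root process.
\newblock 2026. arXiv:2606.07290.

\bibitem{fj}
M.~Friesen and P.~Jin.
\newblock Volterra square-root process: stationarity and regularity of the law.
\newblock {\em Ann. Appl. Probab.}, 34, 2024. arXiv:2203.08677.

\bibitem{huber}
F.~Huber.
\newblock When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik--Salisbury threshold.
\newblock 2026. arXiv:2612.11270.

\bibitem{ms}
L.~Mytnik and T.~S. Salisbury.
\newblock Uniqueness for Volterra-type stochastic integral equations.
\newblock 2015. arXiv:1502.05513.

\bibitem{sr}
A.~Sepp and P.~Rakhmonov.
\newblock Rough log-normal stochastic volatility with quadratic drift: second-moment stability and the martingale property under positive correlation.
\newblock 2026. arXiv:2611.32791.

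\bibitem{xz}
J.~Xiong and J.~Zheng.
\newblock Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime.
\newblock 2026. arXiv:2612.05782.

\end{thebibliography}

\end{document}
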